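# A short proof of the projectivity of moment map quotients

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth complex projective variety on which a complex reductive group $G=K^{\mathbb C}$ acts holomorphically. There are two standard ways to select an open part of $X$ which has a quotient. An ample $G$-line bundle $L$ gives Mumford's set of semistable points (see [M-F-K]),
$$X(L)=\{x\in X;\ s(x)\ne0\text{ for some }m\ge1\text{ and }s\in\Gamma(X,L^m)^G\}.$$
A moment map $\mu:X\to\mathfrak k^*$ for a $K$-invariant Kähler form $\omega$ gives the set
$$X(\mu)=\{x\in X;\ \overline{G\cdot x}\cap\mu^{-1}(0)\ne\emptyset\}.$$
The class of $\omega$ need not be a real combination of divisor classes. Heinzner and Migliorini showed in [H-M] that the second construction still produces no new sets. The purpose of this note is to give a short proof of their result.

**Semistability Theorem.** *Let $\omega$ be a $K$-invariant Kähler form on $X$ with a $K$-equivariant moment map $\mu$. Then some very ample $G$-line bundle $L$ over $X$ satisfies*
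$$X(\mu)=X(L)\,.$$

We do not assume that $G$ is connected or that the action is algebraic.

The proof in [H-M] deforms $\omega$ and follows the closed semistable orbits along the deformation. It uses analytic quotients, invariant Kähler potentials and their exhaustion property, Atiyah's convexity theorem, Kirwan's version of the Hilbert Lemma, and equivariant resolution of singularities. Greb [G] treats singular and non-compact varieties by studying the analytic quotient. He obtains a linearised Weil divisor in general, and an ample bundle if $X$ is projective and $G$ is connected and semisimple.

None of these tools is needed here. We consider the set $S(\mu)$ defined by the Hilbert-Mumford inequalities, and Brouwer's fixed point theorem gives
$$\mu^{-1}(0)\subset S(\mu)\subset X(\mu)\,.$$
The set $S(\mu)$ depends only on finitely many signs, and a line bundle $L$ can be chosen to reproduce them. Then $S(\mu)=X(L)$ is open and $G$-stable, which forces it to be all of $X(\mu)$. In particular we do not quote the Kähler Hilbert-Mumford criterion $S(\mu)=X(\mu)$ (see [T], [G-R-S]). For projective $X$ it is a by-product of the proof. Apart from Lie theory and basic invariant theory, we use the existence of linearisations and classical theorems of Hodge, Lefschetz and Kleiman. These are stated where they are needed.

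Three ideas are taken from [H-M]: rational approximation (sec. 5 there), integration over closures of $\mathbb C^*$-orbits (sec. 7), and the replacement of $\omega$ by an ample class with the same degree on every curve (sec. 10, following [Mo]). We prove them in the form required. The chambers of sec. 3 are familiar from the variation of Mumford quotients (see [D-H], [R]). The simplification comes from the use of Brouwer's theorem and from comparing moment maps only at the fixed points of a torus.

## 1. Limits of moment maps

Throughout, $X$, $G$, $\omega$ and $\mu$ are as in the theorem, and $X$ is connected (see the remarks in sec. 6). We identify $\mathfrak k^*$ with $\mathfrak k$ by a $K$-invariant inner product. The complex structure of $X$ is denoted by $J$, and $\xi_X$ is the vector field generated by $\xi\in\mathfrak k$.

By a *moment map* for a closed $K$-invariant real two-form $\alpha$ we mean a smooth $K$-equivariant map $\nu:X\to\mathfrak k^*$ whose components $\nu_\xi=\langle\nu,\xi\rangle$ satisfy $d\nu_\xi=\imath_{\xi_X}\alpha$. For such a map
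$$\frac{d}{dt}\,\nu_\xi(\exp(it\xi)\cdot x)=\alpha(\xi_X,J\xi_X)\big(\exp(it\xi)\cdot x\big)\,.\tag{1}$$
Since $\omega(v,Jv)>0$ for $v\neq0$, the bounded function $t\mapsto\mu_\xi(\exp(it\xi)\cdot x)$ is non-decreasing. It is strictly increasing unless $\xi_X(x)=0$. As in [Mu], [T] and [G-R-S] we set
$$\lambda_\mu(x,\xi):=\lim_{t\to\infty}\mu_\xi(\exp(it\xi)\cdot x)\,,$$
and we define
$$S(\mu):=\{x\in X;\ \lambda_\mu(x,\xi)\ge0\text{ for all }\xi\in\mathfrak k\}\,.$$

**Proposition.**

(i) *We have $\mu^{-1}(0)\subset S(\mu)\subset X(\mu)$.*

(ii) *An open $G$-stable subset of $X$ which contains $\mu^{-1}(0)$ contains $X(\mu)$.*

*Proof.* An open set which meets $\overline{G\cdot x}$ meets $G\cdot x$. This gives (ii). The first inclusion in (i) follows from monotonicity.

Now let $x\notin X(\mu)$. Since $\overline{G\cdot x}$ is compact, there is a $\delta>0$ with $|\mu|\ge\delta$ on $G\cdot x$. For $r>0$ consider the continuous map
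$$\xi\mapsto-\frac{\mu(\exp(ir\xi)\cdot x)}{|\mu(\exp(ir\xi)\cdot x)|}$$
of the closed unit ball of $\mathfrak k$ into itself. By Brouwer's theorem it has a fixed point $\xi_r$. For $t\le r$ we obtain
$$\mu_{\xi_r}(\exp(it\xi_r)\cdot x)\le\mu_{\xi_r}(\exp(ir\xi_r)\cdot x)=-|\mu(\exp(ir\xi_r)\cdot x)|\le-\delta\,.$$
Choose $r_n\to\infty$ such that $\xi_{r_n}$ converges to some $\xi$. Passing to the limit for fixed $t$ gives $\mu_\xi(\exp(it\xi)\cdot x)\le-\delta$. Hence $\lambda_\mu(x,\xi)\le-\delta$ and $x\notin S(\mu)$. $\square$

*Remark.* The fixed point equation is a normalised form of the equation $\mu(\exp(i\xi)\cdot x)+\varepsilon\xi=0$ known from the continuity method (cf. [T]).

## 2. Moment maps of line bundles

This section collects classical material. Let $L$ be a very ample $G$-line bundle and $V:=\Gamma(X,L)^*$. The representation of $G$ on $V$ is holomorphic, hence algebraic, and $X$ is equivariantly embedded in $\mathbb P(V)$. Fix a $K$-invariant Hermitian norm on $V$. The form $i\partial\bar\partial\log\|v\|^2$ induces a Kähler form $\omega_L$ on $X$ of class $2\pi c_1(L)$, with moment map
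$$\mu^L_\xi([v])=\frac{d}{dt}\Big|_{t=0}\log\|\exp(it\xi)\cdot v\|\,.\tag{2}$$
The set $X(L)$ is open and $G$-stable, and by [M-F-K], Proposition 2.2,
$$X(L)=\{[v]\in X;\ 0\notin\overline{G\cdot v}\}\,.$$
The following statement goes back to Hilbert, Mumford and Kempf-Ness (see [M-F-K], [K-N]). It is a quick consequence of sec. 1.

**Lemma 1.** *We have $S(\mu^L)=X(L)$.*

*Proof.* By (2) the derivative of $\log\|\exp(it\xi)\cdot v\|$ is $\mu^L_\xi(\exp(it\xi)\cdot[v])$. If its limit for $t\to\infty$ is negative, then $\exp(it\xi)\cdot v\to0$. Thus $X(L)\subset S(\mu^L)$.

If $\mu^L([v])=0$, this derivative is non-negative for all $\xi$ and $t\ge0$. Since $G=K\exp(i\mathfrak k)$, we get $\|g\cdot v\|\ge\|v\|$ for all $g\in G$, so that $[v]\in X(L)$. The Proposition in sec. 1, applied to $\mu^L$, now gives $S(\mu^L)\subset X(\mu^L)\subset X(L)$. $\square$

Let $G^0$ and $K^0$ denote the identity components, so that $G/G^0=K/K^0$. We use two standard facts.

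(a) If a connected linear algebraic group acts algebraically on a smooth projective variety, then the action lifts to a positive power of any given line bundle ([M-F-K], Corollary 1.6).

(b) The holomorphic vector fields on $X$ which have a zero form the Lie algebra of a connected linear algebraic group $R$ of automorphisms, which acts algebraically on $X$ ([F], [Li]).

For an algebraic action of a connected group the next lemma is just (a).

**Lemma 2.** *For every ample line bundle $A$ there is a very ample $G$-line bundle whose Chern class is a positive multiple of $\sum_{\gamma\in G/G^0}\gamma^*c_1(A)$.*

*Proof.* For $\xi\in\mathfrak k$ the field $\xi_X$ vanishes where $\mu_\xi$ is maximal. Hence $G^0$ acts through a holomorphic homomorphism into $R$. By (a) some very ample power $B$ of $A$ is a $G^0$-line bundle.

The action of $G^0$ identifies the bundles $g^*B$, for $g$ in a coset $\gamma$, with a single bundle $\gamma^*B$. Since $(\gamma^*B)_{g\cdot x}=((\gamma g)^*B)_x$ for $g\in G$, the group $G$ acts on $\bigotimes_\gamma\gamma^*B$ by permuting the factors. $\square$

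In particular $X$ admits an equivariant embedding into some $\mathbb P(V)$. We fix one for the next two sections.

## 3. Reduction to the fixed points of a torus

Let $T$ be a maximal torus of $K$. Its fixed point set $X^T$ is a finite disjoint union of connected compact submanifolds. For any moment map $\nu$ and any $\xi\in\mathfrak t$ the function $\nu_\xi$ is constant on each of them, because $d\nu_\xi$ vanishes at the zeros of $\xi_X$.

Call $\xi\in\mathfrak t$ *integral* if $\exp(2\pi\xi)=e$. Write $V=\bigoplus V_\chi$, where $i\xi$ acts on $V_\chi$ as multiplication by the real number $\chi(\xi)$. The weights $\chi$ take integer values on integral elements. We have
$$\exp(it\xi)\cdot\Big[\sum v_\chi\Big]=\Big[\sum e^{t\chi(\xi)}v_\chi\Big]\,.\tag{3}$$
The limit for $t\to\infty$ is obtained by keeping, among the non-zero components $v_\chi$, those for which $\chi(\xi)$ is largest.

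Call $\eta\in\mathfrak t$ *regular* if distinct weights take distinct values on $\eta$. A *chamber* is the closure of a connected component of the set of regular elements. The chambers are finitely many rational polyhedral cones which cover $\mathfrak t$. Thus there is a finite set $\Xi$ of integral elements such that every chamber $\sigma$ is generated, as a convex cone, by $\Xi\cap\sigma$.

**Proposition.** *Let $\mu'$ be a moment map for a second $K$-invariant Kähler form. Assume that $\mu_\xi(p)$ and $\mu'_\xi(p)$ have the same sign ($+$, $-$ or $0$) for all $\xi\in\Xi$ and $p\in X^T$. Then*
$$S(\mu)=S(\mu')\,.$$

*Proof.* Fix $x=[\sum v_\chi]\in X$, a chamber $\sigma$ and a regular $\eta\in\sigma$. Among the weights with $v_\chi\ne0$ let $\chi_0$ be the one which is largest on $\eta$. Then $p:=[v_{\chi_0}]$ lies in $X^T$ by (3), and $\chi_0\ge\chi$ on all of $\sigma$ whenever $v_\chi\neq0$.

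For $\xi\in\sigma$ put $y:=\lim_{t\to\infty}\exp(it\xi)\cdot x$. The component $v_{\chi_0}$ survives in $y$. Hence $s\mapsto\exp(is\eta)\cdot y$ is a path of zeros of $\xi_X$ which tends to $p$. Since $\mu_\xi$ is constant along this path,
$$\lambda_\mu(x,\xi)=\mu_\xi(y)=\mu_\xi(p)\qquad\text{for all }\xi\in\sigma\,.$$

The right hand side is linear in $\xi$. So $\lambda_\mu(x,\cdot)\ge0$ on $\sigma$ if and only if $\mu_\xi(p)\ge0$ for all $\xi\in\Xi\cap\sigma$. The same holds for $\mu'$, with the same point $p$. Consequently, for every $x\in X$, we have $\lambda_\mu(x,\cdot)\ge0$ on $\mathfrak t$ if and only if $\lambda_{\mu'}(x,\cdot)\ge0$ on $\mathfrak t$.

Finally, equivariance gives $\lambda_\mu(x,\xi)=\lambda_\mu(k\cdot x,\mathrm{Ad}(k)\xi)$ for $k\in K$, and likewise for $\mu'$. Since every element of $\mathfrak k$ is conjugate to an element of $\mathfrak t$, the assertion follows. $\square$

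## 4. Numerically trivial forms

Here we show that the values of a moment map on $X^T$ are determined, up to a constant, by the integrals of the form over curves. The chains of orbits which appear in the proof are well known from the theory of $\mathbb C^*$-actions (cf. [B]).

**Proposition.** *Let $\nu$ be a moment map for a closed $K$-invariant real two-form $\alpha$. Assume that $\int_C\alpha=0$ for every algebraic curve $C\subset X$. Then $\nu$ is constant on $X^T$, and its value there is fixed by $K$.*

*Proof.* Let $\eta\in\mathfrak t$ be regular and integral. For $x=[\sum v_\chi]\in X$ the points $x^\pm:=\lim_{t\to\pm\infty}\exp(it\eta)\cdot x$ lie in $X^T$. The map
$$z=e^{t+is}\mapsto\exp(it\eta)\exp(-s\eta)\cdot x=\Big[\sum z^{\chi(\eta)}v_\chi\Big]$$
extends to a holomorphic map $u:\mathbb P_1\to X$. By (1) we have
$$u^*\alpha=\alpha(J\eta_X,-\eta_X)\,dt\wedge ds=\frac{\partial(\nu_\eta\circ u)}{\partial t}\,dt\wedge ds\,.$$
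The image of $u$ is a point or a curve. Therefore
$$0=\int_{\mathbb P_1}u^*\alpha=2\pi\big(\nu_\eta(x^+)-\nu_\eta(x^-)\big)\,.\tag{4}$$

Among the weights $\chi$ for which $v_\chi$ does not vanish identically on $X$, let $\chi_0$ be the largest on $\eta$. The set $U:=\{[v]\in X;\ v_{\chi_0}\ne0\}$ is non-empty and Zariski-open, hence connected and dense. On $U$ the map $x\mapsto x^+=[v_{\chi_0}]$ is continuous, so its image lies in a single component $F_0$ of $X^T$.

*Claim.* For every component $F\ne F_0$ of $X^T$ there is a point $x$ with $x^-\in F$ and $\eta_X(x)\neq 0$.

Since $T$ is compact, a point $p\in F$ is the centre of a holomorphic coordinate ball $\Delta$ on which $T$ acts linearly and diagonally. In particular $\Delta\cap X^T\subset F$. As long as it stays in $\Delta$, the flow $\exp(it\eta)$ has the form $z_j\mapsto e^{m_jt}z_j$ with $m_j\in\mathbb Z$. If all $m_j\le0$, then $x^+\in F$ for every $x\in\Delta$. This is impossible because $\Delta$ meets $U$. Hence some $m_j$ is positive, and any point $x\ne p$ on the $j$-th axis proves the claim.

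For such a point we have $\mu_\eta(x^+)>\mu_\eta(x^-)$ by (1), and $\nu_\eta(x^+)=\nu_\eta(x^-)$ by (4). So from any component other than $F_0$ we can pass to one on which $\mu_\eta$ is larger and $\nu_\eta$ is the same. After finitely many steps we reach $F_0$. Thus $\nu_\eta$ is constant on $X^T$.

For $p\in X^T$ the element $\nu(p)\in\mathfrak k$ is fixed by $T$ and therefore lies in $\mathfrak t$. The regular integral elements span $\mathfrak t$, so $\nu$ has a constant value $c\in\mathfrak t$ on $X^T$. The normaliser $N_K(T)$ preserves $X^T$ and hence fixes $c$. Being fixed by the Weyl group of $K^0$, the element $c$ is central in $\mathfrak k$. By the conjugacy of maximal tori we have $K=K^0N_K(T)$, so $c$ is fixed by $K$. $\square$

## 5. Comparison with ample bundles

We now express $\mu|X^T$ in terms of line bundles. The first step is the one which [H-M] derives from [Mo].

**Lemma.** *There are ample line bundles $A_1,\dots,A_m$, $m\ge1$, and real numbers $a_j>0$ such that $\int_C\omega=\sum a_j\,(A_j\cdot C)$ for every curve $C\subset X$.*

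*Proof.* Let $n:=\dim X$ and let $H$ be the class of an ample bundle. If $n\le1$, a positive multiple of $H$ will do, so assume $n\ge2$.

Let $N\subset H^2(X,\mathbb R)$ be the real span of the Chern classes of holomorphic line bundles. By the Hodge index theorem the form $q(\beta,\beta'):=\beta\cdot\beta'\cdot H^{n-2}$ is non-degenerate on $N$. Hence there is a $D\in N$ with $q(D,\beta)=q([\omega],\beta)$ for all $\beta\in N$.

By the hard Lefschetz theorem the class of a curve $C$ equals $\beta\cdot H^{n-2}$ for a rational class $\beta$ of type $(1,1)$. The Lefschetz theorem on $(1,1)$-classes gives $\beta\in N$ (see [V] for these three theorems). Thus
$$D\cdot C=q(D,\beta)=q([\omega],\beta)=\int_C\omega\,.$$

Represent $H$ by a Kähler form $\omega_H$. For small $\varepsilon>0$ the form $\omega-\varepsilon\omega_H$ is still positive. So $D-\varepsilon H$ is nef, i.e., non-negative on all curves. By Kleiman's theorem the sum of a nef class and an ample real class is ample ([La], Corollary 1.4.10). This means that $D$ is a positive real combination of classes of ample bundles. $\square$

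**Proposition.** *There are very ample $G$-line bundles $L_1,\dots,L_m$, $m\ge1$, and real numbers $a_j>0$ such that*
$$\mu=\sum a_j\,\mu^{L_j}\quad\text{on }X^T.$$

*Proof.* Since $\omega$ is $K$-invariant, the Lemma remains true if all $A_j$ are replaced by $k^*A_j$ for some $k\in K$. Average over $K/K^0$, apply Lemma 2 of sec. 2 to each $A_j$, and rescale the $a_j$. This gives very ample $G$-line bundles $L_j$ such that $\omega-\sum a_j\omega_{L_j}$ has integral zero over every curve. This form has the moment map $\mu-\sum a_j\mu^{L_j}$. By sec. 4 there is a $c\in(\mathfrak k^*)^K$ with
$$\mu=\sum a_j\,\mu^{L_j}+c\quad\text{on }X^T.$$

It remains to absorb $c$. Let $\Lambda$ be the additive group of the forms $i\,d\theta$, where $\theta:K\to S^1$ is a character. It spans $(\mathfrak k^*)^K$. For connected $K$ this holds because $K/[K,K]$ is a torus with Lie algebra $\mathfrak k/[\mathfrak k,\mathfrak k]$. The general case follows by averaging: if $\theta$ is a character of $K^0$, the determinant of the induced representation of $K$ has differential $\sum_{\gamma\in K/K^0}\gamma\cdot d\theta$.

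Write $c=\sum b_lc_l$ with $c_l\in\Lambda$ and $b_l\neq0$, allowing the empty sum. After replacing the $c_l$ by suitable integer multiples we may assume that $b_l>0$ and $\sum b_l<a_1$. Then
$$a_1\mu^{L_1}+c=\Big(a_1-\sum b_l\Big)\mu^{L_1}+\sum b_l\,(\mu^{L_1}+c_l)\,.$$
Characters of $K$ extend to $G$. By (2), each $\mu^{L_1}+c_l$ is therefore the moment map of a very ample $G$-line bundle, namely $L_1$ with its action twisted by a character. $\square$

## 6. Proof of the Semistability Theorem

Let $L_1,\dots,L_m$ and $a=(a_1,\dots,a_m)$ be given by the Proposition in sec. 5, and let $\Xi$ be as in sec. 3.

For a very ample $G$-line bundle $L$, a point $p\in X^T$ and $\xi\in\Xi$, formula (2) shows that $\mu^L_\xi(p)$ is the eigenvalue of $i\xi$ on the line $L_p^*$. It is therefore an integer, and it is additive under tensor products. Hence
$$\ell_{\xi,p}(b):=\sum b_j\,\mu^{L_j}_\xi(p)\,,\qquad\xi\in\Xi,\ p\in X^T,$$
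are linear forms on $\mathbb R^m$ with integer coefficients, and $\ell_{\xi,p}(a)=\mu_\xi(p)$. There are only finitely many of them, since $\ell_{\xi,p}$ depends on $p$ only through its component in $X^T$.

Those forms which vanish at $a$ define a rational subspace of $\mathbb R^m$ containing $a$. Choose a rational point $b$ of this subspace so close to $a$ that all $b_j$ are positive and the remaining forms have the same sign at $b$ as at $a$. After clearing denominators the $b_j$ are positive integers. Then
$$L:=L_1^{b_1}\otimes\cdots\otimes L_m^{b_m}$$
is a very ample $G$-line bundle, and $\mu^L_\xi(p)=\ell_{\xi,p}(b)$ has the same sign as $\mu_\xi(p)$ for all $\xi\in\Xi$ and $p\in X^T$. The Proposition in sec. 3 and Lemma 1 in sec. 2 give
$$S(\mu)=S(\mu^L)=X(L)\,.$$

Part (i) of the Proposition in sec. 1 now reads $\mu^{-1}(0)\subset X(L)\subset X(\mu)$. Since $X(L)$ is open and $G$-stable, part (ii) gives $X(\mu)\subset X(L)$. $\square$

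*Remark 1.* If $X$ is not connected, choose one component in each $G$-orbit of components. Apply the theorem to this component and its stabiliser, and transport the resulting bundle to the other components by $G$.

*Remark 2.* We have not used that $\omega$ is of type $(1,1)$. The theorem and its proof hold for a moment map of any closed $K$-invariant real two-form with $\omega(v,Jv)>0$ for all $v\ne0$.

## References

[B] Białynicki-Birula, A.: *Some theorems on actions of algebraic groups.* Ann. of Math. 98, 480–497 (1973)

[D-H] Dolgachev, I.; Hu, Y.: *Variation of geometric invariant theory quotients.* Publ. Math. IHÉS 87, 5–51 (1998)

[F] Fujiki, A.: *On automorphism groups of compact Kähler manifolds.* Invent. math. 44, 225–258 (1978)

[G-R-S] Georgoulas, V.; Robbin, J. W.; Salamon, D. A.: The moment-weight inequality and the Hilbert-Mumford criterion. Lecture Notes in Math. 2297, Springer 2021; arXiv:1311.0410

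[G] Greb, D.: *Compact Kähler quotients of algebraic varieties and Geometric Invariant Theory.* Adv. Math. 224, 401–431 (2010); arXiv:0812.2643

[H-M] Heinzner, P.; Migliorini, L.: *Projectivity of moment map quotients.* Osaka J. Math. 38, 167–184 (2001). Section numbers refer to arXiv:dg-ga/9712008.

[K-N] Kempf, G.; Ness, L.: *The length of vectors in representation spaces.* In: Lecture Notes in Math. 732, Springer, 233–243 (1979)

[La] Lazarsfeld, R.: Positivity in algebraic geometry I. Springer 2004

[Li] Lieberman, D. I.: *Compactness of the Chow scheme: applications to automorphisms and deformations of Kähler manifolds.* In: Lecture Notes in Math. 670, Springer, 140–186 (1978)

[Mo] Moishezon, B. G.: *On n-dimensional compact complex varieties with n algebraically independent meromorphic functions.* Amer. Math. Soc. Transl. (2) 63, 51–177 (1967)

[M-F-K] Mumford, D.; Fogarty, J.; Kirwan, F.: Geometric invariant theory. 3rd ed., Springer 1994

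[Mu] Mundet i Riera, I.: *A Hilbert-Mumford criterion for polystability in Kaehler geometry.* Trans. Amer. Math. Soc. 362, 5169–5187 (2010)

[R] Ressayre, N.: *The GIT-equivalence for G-line bundles.* Geom. Dedicata 81, 295–324 (2000); arXiv:math/9811053

[T] Teleman, A.: *Symplectic stability, analytic stability in non-algebraic complex geometry.* Internat. J. Math. 15, 183–209 (2004); arXiv:math/0309230

[V] Voisin, C.: Hodge theory and complex algebraic geometry I. Cambridge University Press 2002
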